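\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf The Growth Rates of Pattern-Replacement Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition $K$ of $S_c$ defines an equivalence relation on $S_n$ in which $c$ adjacent letters may be rearranged whenever their old and new patterns lie in the same part of $K$. The number $f_K(n)$ of classes has been found for many small partitions. We study how it can grow when $K$ is arbitrary.

We prove that the limits of $(f_K(n)/n!)^{1/n}$ are exactly the upper semicomputable numbers in $[0,1]$. Every sufficiently regular rate of growth between exponential and factorial also occurs. No algorithm can tell a partition which eventually has one class from a partition which always has at least $0.99^n\,n!$ classes. The proofs rest on a finite set of length-preserving rules that simulates itself at every scale. The same construction shows that the growth rates of monoids with finitely many relations of the form $xy=x'y'$ are exactly the upper semicomputable numbers that are at least $1$.
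\end{abstract}

\section{Introduction}

Two permutations have the same insertion tableau exactly when they are connected by certain rearrangements of three adjacent letters. This is Knuth's theorem \cite{Kn}, and the forgotten relation \cite{NS} is generated by rules of the same kind. Linton, Propp, Roby and West \cite{LPRW} and Pierrot, Rossin and West \cite{PRW} began a systematic study of such relations, whose first goal is to count the classes. Kuszmaul \cite{Ku} did so for twenty relations with patterns of length three. Later papers treat infinite families \cite{KZ}, insertion algorithms \cite{NTT}, and other adjacency conditions \cite{Cl,Ma}.

The known answers include constants, polynomials, powers of two, sums of Motzkin numbers, and the involution numbers. There are also general tools. Section 4 of \cite{Ku} gives a finite test which, when it succeeds, reduces the enumeration to pattern-avoidance. It also gives an inductive method for showing that there are few classes. One would like to know how far such tools can reach. How can the number of classes grow, and can its growth be read from the rules?

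We address both questions for patterns of arbitrary length. Let $f_K(n)$ be the number of classes that the rules $K$ create in $S_n$. The limit
\[
\gamma(K)=\lim_{n\to\infty}\left(f_K(n)/n!\right)^{1/n}
\]
always exists. Our main result is that \emph{a number in $[0,1]$ is equal to some $\gamma(K)$ if and only if an algorithm can approximate it from above} (Theorem \ref{thmmain}). We also realize all sufficiently regular rates between exponential and factorial, together with stretched exponential rates (Theorem \ref{thmslow}). The second question has a negative answer, even if we only ask whether there is eventually a single class (Theorem \ref{thmundec}).

The model for our main result is the theorem of Hochman and Meyerovitch \cite{HM} on the entropies of multidimensional shifts of finite type. For permutations, the closest results we know concern avoidance. Ehrenborg, Kitaev and Perry \cite{EKP} obtain growth rates for consecutive patterns from integral operators, and Garrabrant and Pak \cite{GP} encode computations in the parity of the number of permutations avoiding a set of classical patterns.

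The last question in \cite{Ku} proposes studying such relations on words, and our results have counterparts there (Theorem \ref{thmwords}). Bell and Zelmanov \cite{BZ} characterized the growth functions of finitely generated semigroups, up to rescaling of the argument, using infinitely many relations. With finitely many relations, Ko\c{c}ak \cite{Ko} constructed algebras of growth type $\exp(n^{d/(d+1)})$. Our finitely presented monoids have, among others, every growth type $\exp(n^\alpha)$ with $\alpha\in(0,1)$ rational.

We borrow several ideas. Self-simulation comes from G\'acs's cellular automata \cite{Ga} and the fixed-point tilings of Durand, Romashchenko and Shen \cite{DRS}. That a deterministic computation may safely be run in both directions goes back to Post \cite{Po}. Words with growing gaps are used to prescribe growth in \cite{BZ}. Other finite presentations that impose conditions at all scales include the nilsemigroup of \cite{IK} and the recent nil algebra of \cite{OA}; we use no result from either. Our particular difficulty is that we must count \emph{all} classes, including those that describe broken or unreachable computations.

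Section \ref{secsystems} constructs the self-simulating rules on words. Section \ref{sectransfer} converts rules on words into pattern-replacements, with an exact formula for the number of classes. Section \ref{secgrowth} derives the results on growth, and Section \ref{secconclusion} lists open problems. We first fix our terminology.

\begin{defn}
A \emph{factor} of a word is a sequence of adjacent letters in it. The \emph{pattern} of a word of $c$ distinct integers is the element of $S_c$ whose letters are in the same relative order.
\end{defn}

\begin{defn}
A \emph{replacement partition} is a set partition $K$ of some $S_c$. A \emph{$K$-transformation} rearranges a factor of length $c$ of a permutation so that its pattern stays in the same part of $K$. These transformations generate the \emph{$K$-equivalence}, and $f_K(n)$ is its number of classes in $S_n$.
\end{defn}

For example, the Knuth relation has nontrivial parts $\{132,312\}$ and $\{213,231\}$.

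\begin{defn}
A real number is \emph{upper semicomputable} if it is the limit of a computable nonincreasing sequence of rationals.
\end{defn}

All computable numbers are upper semicomputable, and so are some numbers whose digits cannot be computed.

\begin{defn}
A \emph{gauge} is a nondecreasing unbounded sequence $\lambda$ of positive integers such that $\lambda(n)=o(n)$, $\lambda(n)$ is computable in space $O(\log n)$, and $\lambda(n')\sim\lambda(n)$ whenever $n'\sim n$.
\end{defn}

For example, $n/\lambda(n)$ can be asymptotic to $\log\log n$, to $n/\log n$, or to $n^\alpha$ for any rational $\alpha\in(0,1)$. Throughout, $\log$ denotes the logarithm to base $2$. Figure \ref{figresults} lists the rates that we realize.

\begin{figure}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}
\hline
\text{growth of the number of classes} & \text{occurs for}\\ \hline
(f_K(n)/n!)^{1/n}\to\gamma & \text{exactly the upper semicomputable }\gamma\in[0,1]\\ \hline
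f_K(n)^{1/n}\sim n/\lambda(n) & \text{every gauge }\lambda\\ \hline
f_K(n)^{1/n}\to\beta & \text{every upper semicomputable }\beta\ge1\\ \hline
\log f_K(n)\sim n/\lambda(n) & \text{every gauge with }n/\lambda(n)=n^{\alpha+o(1)},\ \alpha>0\\ \hline
\end{array}
\]
\caption{Rates of growth realized by replacement partitions.}
\label{figresults}
\end{figure}

\section{Self-Simulating Replacements}\label{secsystems}

\begin{defn}
A \emph{system} consists of a finite set $\Sigma$ of symbols, a set of \emph{moves} $xy\leftrightarrow x'y'$ with $x,y,x',y'\in\Sigma$, and a set of \emph{illegal pairs} in $\Sigma^2$. Two words are \emph{equivalent}, written $w\equiv w'$, if they are connected by moves applied to adjacent symbols. A word is \emph{legal} if none of its factors is an illegal pair, and \emph{live} if every word equivalent to it is legal. We write $h(q)$ for the number of classes of live words of length $q$.
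\end{defn}

Every word of length one is live, and every factor of a live word is live.

For the rest of this section, fix a finite alphabet $A$. For each binary string $z$, let $F_z$ be a set of nonempty \emph{forbidden words} over $A$. We assume that membership of $v$ in $F_z$ can be decided in space $O(\log(|z|+|v|+2))$. We enlarge $A$ by a \emph{padding letter} that occurs in no forbidden word.

We want a system whose live classes correspond, up to small errors, to the words with no forbidden factor. It is not enough to let a machine scan the word. A long factor of its tape need not contain the head, and such a factor would never be tested. We therefore let every stretch of the word start a machine of its own. Each machine works on only twenty symbols, and its job is to carry out the moves of a similar system on a larger scale.

\subsection{The levels}

Our machines are deterministic. Each has a binary work tape and two read-only tapes, called \emph{main} and \emph{auxiliary}. The read-only tapes use a fixed alphabet containing $A$, the bits, and punctuation.

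A \emph{configuration} records the state, the three head positions, the visited part of the work tape, and a \emph{clock} that increases by one at each step. We code it by listing these items in binary with delimiters. We consider all configurations, reachable or not. A configuration has at most one successor, which depends on the read-only tapes only through the two scanned symbols. There is no successor if the machine halts or a head would leave its tape.

An \emph{initial} configuration has the start state, clock $0$, a blank work tape, and the work and auxiliary heads at the left. Its main head may be anywhere. An \emph{accepting} configuration is in the halting state ``accept'' and has its main head on the last position of the main tape.

Fix a machine $P$, a string $z$ and an integer $m\ge20$. Put $m_j=(j+1)m$. We now define a system $T_j$ for each $j\ge0$.

\begin{defn}
The symbols of $T_j$ are called \emph{cells}. A cell consists of a \emph{base} in $A^{10^j}$, a \emph{data string} of $m_j$ bits, and a \emph{control string} of $m_j$ bits. The base of a word is the concatenation of the bases of its cells.
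\end{defn}

\begin{defn}
Ten cells of $T_j$, numbered $0,\dots,9$, \emph{encode} a cell of $T_{j+1}$ as follows. The data of cells $1,\dots,4$ form \emph{register} $0$, and the data of cells $5,\dots,8$ form register $1$. The first data bits of cells $0$ and $9$ are the \emph{switches}. Their sum modulo $2$ selects the \emph{current} register, and the other register is \emph{idle}. The base of the encoded cell is the concatenation of the ten bases. Its data and control strings are the first $2m_{j+1}$ bits of the current register.
\end{defn}

This makes sense because $2m_{j+1}\le4m_j$. The control strings of the ten cells play no part in the encoding.

\begin{defn}
A \emph{site} is a sequence of twenty cells, numbered $0,\dots,19$, so that it encodes a pair of cells of $T_{j+1}$. Its \emph{text} lists the data and base of each cell in turn, enclosed in brackets that carry the number of the cell. A \emph{flip} of a site either inverts one data bit, or inverts the switches in cells $9$ and $10$ simultaneously. The latter is the \emph{double flip}.
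\end{defn}

At level $j$, we run $P$ with the text of a site on its main tape and $(P,z,1^m,1^j)$ on its auxiliary tape. Each position of the main tape belongs to one of the twenty cells. For a flip $\phi$, let $\xi_\phi$ be the initial configuration whose main head is on the bit to be inverted. For the double flip, we instead put the main head on the closing bracket of cell $9$. Let $\xi_*$ be the initial configuration whose main head is on the closing bracket of cell $19$. A configuration is \emph{short} if its code has at most $m_j-20$ bits.

A control string is used to store an \emph{address} in $\{0,\dots,9\}$ and a \emph{mark}. The marks are the blank $\circ$ and
\[
L_i\ \ (0\le i\le18),\qquad G_i\ \ (0\le i\le19),\qquad R_i\ \ (1\le i\le19),\qquad H_i(\xi),
\]
where $\xi$ is any short configuration whose main head is in cell $i$. We require the subscript of a mark to be congruent to the address modulo $10$. Twelve bits hold the address, the type of the mark and its subscript. They are followed by the code of $\xi$, if there is one, and then by padding $10\cdots0$. Control strings not obtained in this way are \emph{invalid}.

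\begin{defn}
A \emph{lock} is a sequence of marks of one of the forms
\[
L_0\cdots L_{i-1}G_i\qquad\text{or}\qquad L_0\cdots L_{i-1}H_i(\xi)R_{i+1}\cdots R_{19},
\]
where $0\le i\le19$. A lock of the second form is \emph{working}, and its twenty cells are its site.
\end{defn}

A cell marked $H_i(\xi)$ contains the symbol scanned by the main head of $\xi$. That cell alone therefore determines the successor of $\xi$. A cell is \emph{faulty} if its control string is invalid, or if it is marked $H_i(\xi)$ where $\xi$ is not accepting and has no short successor.

\begin{defn}
A pair of cells of $T_j$ is illegal if any of the following holds.
\begin{itemize}
\item One of the cells is faulty.
\item The second address is not the first plus one, modulo $10$.
\item The two marks cannot be adjacent in a concatenation of blanks and locks.
\item The base of the pair has a factor in $F_z$.
\end{itemize}
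\end{defn}

Explicitly, $L_i$ must be followed by a mark of type $L$, $G$ or $H$ with subscript $i+1$. For $i<19$, both $H_i(\xi)$ and $R_i$ must be followed by $R_{i+1}$. Every other mark must be followed by a blank or a mark with subscript $0$. Hence the marks of a legal word of length at least two form a factor of a concatenation of blanks and locks.

\begin{defn}
The moves of $T_j$ are the following, each usable in both directions. Whatever is not mentioned stays unchanged. A move that mentions one cell may be applied to either cell of a pair.
\begin{itemize}
\item[(M1)] $\circ\leftrightarrow G_0$ at address $0$, and $G_i\,\circ\leftrightarrow L_iG_{i+1}$ for $i<19$.
\item[(M2)] $G_{19}\leftrightarrow H_{19}(\xi)$, where $\xi$ is accepting or $\xi=\xi_*$.
\item[(M3)] If a cell marked $H_i(\xi)$ determines a short successor $\xi'$, then we allow whichever of
\[
H_i(\xi)\leftrightarrow H_i(\xi'),\quad H_i(\xi)R_{i+1}\leftrightarrow L_iH_{i+1}(\xi'),\quad L_{i-1}H_i(\xi)\leftrightarrow H_{i-1}(\xi')R_i
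\]
agrees with the position of the main head of $\xi'$.
\item[(M4)] A flip $\phi$ of one bit may be applied to a cell marked $H_i(\xi_\phi)$. The double flip $\phi$ may be applied to a pair marked $H_9(\xi_\phi)R_{10}$.
\end{itemize}
\end{defn}

No move changes a base or an address.

\subsection{Choosing the machine}

\begin{defn}
A flip of a site is \emph{permitted} if the pairs encoded before and after it are equal or are related by one move of $T_{j+1}$.
\end{defn}

Since moves are symmetric, a permitted flip is still permitted after it has been performed.

\begin{lem}\label{lemmachine}
There are a machine $P$ and a constant $C$ such that the following hold for every $z$, for $m=C\lceil\log(|z|+2)\rceil$, and for every site at every level $j$.
\begin{itemize}
\item[(a)] The run from $\xi_\phi$ accepts if and only if $\phi$ is permitted.
\item[(b)] The run from $\xi_*$ accepts if and only if the encoded pair is legal in $T_{j+1}$.
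\item[(c)] These runs halt, and all of their configurations are short.
\end{itemize}
\end{lem}
\begin{proof}
The systems $T_j$ are defined for every choice of $P$, $z$ and $m$. We first describe one machine $V$ that receives $(P,z,1^m,1^j)$, for an arbitrary $P$, and the text of a site. It records the starting position of its main head. According to this position, it decides the condition in (a) or in (b) for the systems built from $P$, $z$ and $m$. It then moves to the end of the main tape and halts with its answer.

This takes space logarithmic in the total length of the read-only tapes. Indeed, any bit or base letter of the two encoded cells, before or after a flip, can be found by arithmetic on positions. To recognize an illegal pair or a move of $T_{j+1}$, one only has to parse and compare fields, test factors of the base for membership in $F_z$, and compute the code of the successor of a configuration of $P$. The last operation involves just \emph{one} step of $P$. It consists of reading the scanned symbols, looking up a line of the table of $P$, changing the state and one work symbol, and changing some binary numbers by one. All of these operations are computable in logarithmic space, and so is any fixed composition of them.

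The machine $V$ does not depend on $P$, so we may now take $P=V$. This gives (a) and (b). A halting logarithmic-space computation takes polynomial time, so its clock also has logarithmically many bits. The configurations in these runs thus have codes of length at most
\[
C_1\bigl(\log(|z|+2)+\log m+j+1\bigr),
\]
where $C_1$ is independent of $z$, $m$ and $j$. If $C$ is large enough, this is at most $m-20$ when $j=0$. In particular $C_1\le m$, so it is at most $(j+1)m-20$ for every $j$.
\end{proof}

From now on, $P$ and $m$ are as in Lemma \ref{lemmachine}.

\subsection{Passing between levels}

\begin{defn}
A \emph{block} is a sequence of ten cells with addresses $0,\dots,9$. If $w$ is a concatenation of blocks, then $\delta(w)$ is the word of $T_{j+1}$ that they encode. Such a word $w$ is \emph{quiet} if all of its marks are blank.
\end{defn}

Every word of $T_{j+1}$ is $\delta(w)$ for some quiet $w$.

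\begin{lem}\label{lemdown}
Let $w$ be quiet, and suppose that its base has no factor in $F_z$. If $\delta(w)$ is live, then so is $w$.
\end{lem}
\begin{proof}
Call a word $w'$ \emph{sound} if it has the following properties.
\begin{itemize}
\item Its control strings are valid, and it has the same base and addresses as $w$.
\item Its marks form a concatenation of blanks and locks.
\item $\delta(w')\equiv\delta(w)$.
\item For each working lock, the run from its configuration on the text of its site has only short configurations, and accepts.
\end{itemize}
The word $w$ is sound, and sound words are legal. It suffices to show that moves preserve soundness.

A move (M1) only creates, extends, shortens or removes a lock that is not working. A move (M2) may create a working lock. Its configuration is then either accepting or $\xi_*$, and the run from $\xi_*$ accepts by Lemma \ref{lemmachine} because $\delta(w')$ is legal. A move (M3) replaces a configuration by its successor or by a short predecessor. By determinism, the end of the run is unchanged.

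Finally, suppose that (M4) performs a flip $\phi$. The run from $\xi_\phi$ accepts, so $\phi$ is permitted and the class of $\delta(w')$ is unchanged. The flip remains permitted afterwards, so the run from $\xi_\phi$ on the new text is again short and accepting. The other working locks have sites disjoint from this one, and their texts are unchanged.
\end{proof}

\begin{lem}\label{lemup}
Let $w$ be quiet and live, with at least two blocks. Then $\delta(w)$ is live. Moreover, every quiet $w'$ with $\delta(w')\equiv\delta(w)$ is equivalent to $w$.
\end{lem}
\begin{proof}
Consider two adjacent blocks of a quiet word and a permitted flip $\phi$ of their site. Use (M1) to build the lock $L_0\cdots L_{18}G_{19}$ on this site. Use (M2) to insert the accepting configuration that ends the run from $\xi_\phi$, and follow that run backwards by (M3). Now perform $\phi$ by (M4). The run from $\xi_\phi$ on the new text also accepts, so we can follow it forwards and remove the lock. Thus every permitted flip can be carried out with no other change.

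In particular, we can rewrite an idle register, or any unused data bit, as we please. After copying the current register to the idle one, we can also invert either switch. Hence any two quiet words of at least two blocks that encode the same word are equivalent. To carry out a move $xy\leftrightarrow x'y'$ of $T_{j+1}$, we write $x'$ and $y'$ in the idle registers of the two blocks and perform the double flip. This proves the second assertion.

Suppose that $\delta(w)$ is not live. Then $w$ is equivalent to a quiet word in which two adjacent blocks encode an illegal pair. Lock these blocks, insert $\xi_*$, and run forwards. The run halts without accepting, which produces a faulty cell. This is impossible since $w$ is live.
\end{proof}

\begin{lem}\label{lemclean}
Every live word of length at least $80$ is equivalent to a word $xwy$, where $w$ is quiet and has at least two blocks, and $|x|,|y|<30$.
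\end{lem}
\begin{proof}
The marks form a factor of a concatenation of blanks and locks. A lock that is cut off by an end of the word lies in the first or last $19$ cells. We claim that every other lock can be removed.

In a working lock, apply (M3) forwards for as long as possible. The clock increases and there are finitely many short configurations, so this process stops. No faulty cell can appear, so it stops at an accepting configuration. Now (M2) gives a lock that is not working, and any such lock can be removed by (M1).

All marks outside the first and last $19$ cells are now blank. Setting aside at most $9$ more cells at each end leaves a quiet word of length at least $80-56>20$.
\end{proof}

\begin{thm}\label{thmengine}
From $z$ one can compute a system with at most $(|z|+2)^{O(1)}$ symbols that has the following properties. Each symbol has a base in the original alphabet $A$, and no move changes a base.
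\begin{itemize}
\item[(a)] Every word with no factor in $F_z$ is the base of a live word.
\item[(b)] If a live word has base $xvy$ with $v\in F_z$, then $\min(|x|,|y|)<50|v|$.
\item[(c)] For fixed $z$, at most $q^{O(\log q)}$ live classes have any given base of length $q$.
\end{itemize}
\end{thm}
\begin{proof}
We take $T_0$ and discard the cells whose base is the padding letter. Since bases never change, this does not affect the classes of the remaining words. There are $4^m$ cells with each base, which gives the bound on the number of symbols.

For (a), pad the given word on the right to length $10^J$. A single cell of $T_J$ with this base is a live word. Applying Lemma \ref{lemdown} $J$ times gives a live word of $T_0$ with the same base. A prefix of it is the required word.

Now let $w_0$ be a live word of $T_0$ of length $q$. As long as $|w_j|\ge80$, use Lemma \ref{lemclean} to write
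\[
w_j\equiv x_ju_jy_j
\]
with $u_j$ quiet, and put $w_{j+1}=\delta(u_j)$. By Lemma \ref{lemup}, $w_{j+1}$ is live. The base of $w_j$ is the base of $w_0$ with at most $30(1+\dots+10^{j-1})<4\cdot10^j$ letters removed from each end.

Suppose that (b) fails, and let $j\ge0$ be least with $10^j\ge|v|$. Then $|x|,|y|>5\cdot10^j$. For $i<j$, the word $w_i$ has more than $100-8$ cells, so the process reaches $w_j$. This word has at least two cells, and its base still contains $v$. Since $|v|\le10^j$, the factor $v$ lies within two adjacent cells. They form an illegal pair, a contradiction.

For (c), Lemma \ref{lemup} shows that the class of $w_j$ is determined by $x_j$, $y_j$ and the class of $w_{j+1}$. The process stops after $J=O(\log q)$ steps at a word of fewer than $80$ cells. Given the base of $w_0$, its class is thus determined by the lengths, data and control strings of boundedly many words of bounded length at each level. These take $O(m_0+\dots+m_J)=O(\log^2q)$ bits to specify.
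\end{proof}

\section{From Words to Permutations}\label{sectransfer}

We will represent each symbol of a system by a pattern of length $d$. To reach values of $\gamma(K)$ near $1$, we need a very large set of patterns whose boundaries can be recognized in any concatenation.

\begin{defn}
Let $d\ge9$ and $p=\lfloor\sqrt d\rfloor$. Record the ascents and descents of a permutation as a word in $U$ and $D$. A permutation in $S_d$ is a \emph{codeword} if this word begins with $U^pD$, ends with $D$, and contains no other occurrence of $U^p$. Let $W_d$ be the number of codewords.
\end{defn}

\begin{lem}\label{lemcodes}
We have $W_d=d!\,e^{-o(d)}$.
\end{lem}
\begin{proof}
The first $p+2$ letters of a random permutation give $U^pD$ with probability at least $1/(p+2)!$. The pattern of the other letters is independent of this event. With probability at least $1/2-d/p!$, it ends with a descent and has no $p-1$ consecutive ascents. If both events occur, the permutation is a codeword. Finally, $d/p!\to0$ and $(p+2)!=e^{o(d)}$.
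\end{proof}

Consider a system with at most $W_d$ symbols, and assign a different codeword to each symbol. Declare some of the symbols to be \emph{linked}, in such a way that no move changes whether the symbol in a given position is linked. Cutting a word just before each unlinked symbol divides it into nonempty \emph{chains}. Their lengths depend only on the class of the word.

\begin{defn}
A \emph{parsing} of a word of distinct integers is a factorization $xB_1\cdots B_qy$ in which $|x|,|y|<d$ and the pattern of each \emph{piece} $B_i$ is the codeword of a symbol $\sigma_i$. The word is \emph{well-formed} if it has a parsing such that
\begin{itemize}
\item $\sigma_1\cdots\sigma_q$ is legal, and
\item if $i\ge2$ and $\sigma_i$ is linked, then every letter of $B_i$ exceeds every letter of $B_{i-1}$.
\end{itemize}
Otherwise it is \emph{ill-formed}.
\end{defn}

Factors of well-formed words are well-formed. Put $c=5d$, and call a factor of length $c$ a \emph{window}.

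\begin{lem}\label{lemparse}
A word of length at least $4d$ has at most one parsing. A word of length at least $c$ is well-formed if all of its windows are.
\end{lem}
\begin{proof}
In a concatenation of pieces, $U^pD$ occurs exactly at the start of each piece. This holds whether the steps between pieces are ascents or descents. Given two parsings of a word of length at least $4d$, the pieces of the first cover an interval of more than $2d$ letters. This interval contains a piece of the second, which must then start where a piece of the first does. Hence the parsings coincide.

Consecutive windows share $5d-1$ letters, so their parsings agree and fit together into a parsing of the whole word. The two remaining conditions concern adjacent pieces, and any two adjacent pieces lie in a window.
\end{proof}

A move of the system acts on a parsed word by rearranging the letters within each of two adjacent pieces to form the new codewords. Let $K$ be the finest partition of $S_c$ in which
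\begin{itemize}
\item[(K1)] all ill-formed permutations lie in one part, and
\item[(K2)] any two parsed permutations related by a move lie in one part.
\end{itemize}
The $K$-equivalence is generated by steps of these two kinds, applied to windows.

\begin{prop}\label{proptransfer}
For $n\ge c$,
\[
f_K(n)=1+\sum_{a=0}^{d-1}\ \sum_{X}\ \frac{n!}{(dt_1)!\,(dt_2)!\cdots(dt_s)!},
\]
where $X$ runs over the live classes of length $\lfloor(n-a)/d\rfloor$, and $t_1,\dots,t_s$ are the lengths of the chains of $X$.
\end{prop}
\begin{proof}
We first show that the ill-formed permutations are all equivalent. A decreasing word of length $c-1$ has no parsing, so any word containing one is ill-formed. Among the ill-formed permutations in a class, choose one with the most inversions. Each of its ill-formed windows is decreasing, since otherwise we could make it decreasing by (K1) and gain inversions. There is at least one such window by Lemma \ref{lemparse}. Shifting a decreasing window by one position gives an ill-formed window, which is therefore decreasing too. Thus we have chosen the decreasing permutation.

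Now let $xB_1\cdots B_qy$ be well-formed. Its \emph{frame} consists of the words $x$ and $y$ and the set of letters of each piece. Every move on $\sigma_1\cdots\sigma_q$ can be carried out by (K2) without changing the frame. If $\sigma_1\cdots\sigma_q$ is not live, we reach a permutation whose unique parsing spells an illegal word. That permutation is ill-formed.

If $\sigma_1\cdots\sigma_q$ is live, then (K1) does not apply to any window. By uniqueness of parsings, each step (K2) is a move on $\sigma_1\cdots\sigma_q$, and it leads to another well-formed permutation with a live word. Hence each class other than that of the decreasing permutation corresponds to exactly one live class together with a frame that respects its links.

It remains to count the frames with $|x|=a$. There are $n!/(dq)!$ choices for $x$ and $y$. There are $(dq)!/\prod_i(dt_i)!$ ways to distribute the other letters among the chains. Within a chain, the links determine the set of letters of each piece.
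\end{proof}

With $q_a=\lfloor(n-a)/d\rfloor$, the two extreme cases are
\begin{align}
f_K(n)&=1+\sum_{a=0}^{d-1}\frac{n!}{(d!)^{q_a}}\,h(q_a)&&\text{if no symbol is linked,}\label{eqnone}\\
f_K(n)&=1+\sum_{a=0}^{d-1}\frac{n!}{(dq_a)!}\,h(q_a)&&\text{if every symbol is linked.}\label{eqall}
\end{align}
The coefficients in \eqref{eqall} lie between $1$ and $n^{2d}$.

\section{Growth Rates}\label{secgrowth}

\subsection{Factorial and exponential growth}

We can give each symbol of a system a \emph{label} in $\{1,\dots,M\}$ that the rules ignore and never change. This multiplies the number of symbols by $M$, and $h(q)$ by $M^q$. To obtain the rates between the integers, we use expansions in a real base.

The \emph{$\beta$-value} of a binary word $v$ is $\sum_i v_i\beta^{-i}$. For $1<\beta<2$, the binary words all of whose factors have $\beta$-value less than $1$ are the prefixes of the greedy base-$\beta$ expansions of numbers in $[0,1)$. By a theorem of R\'enyi \cite{Re}, the number of these words of length $t$ lies between $\beta^t$ and $\beta^{t+1}/(\beta-1)$.

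\begin{lem}\label{lemrate}
Let $x>0$ be upper semicomputable. There is a constant $C$ with the following property. If $d$ and $N$ are positive integers and $\rho=Nx^d>1$, then some system with at most $\rho\,(d+\log N+2)^C$ symbols has $h(q)^{1/q}\to\rho$.
\end{lem}
\begin{proof}
If $\rho=2$, take two symbols and no rules. Otherwise, choose a positive integer $M$ for which $\beta=\rho/M$ lies in $(1,2)$. Let $z$ be a code for $(d,N,M)$ of length $O(d+\log N)$.

Call a binary word \emph{bad} if its $\beta$-value exceeds $1$. From $z$ we can compute rationals decreasing to $\beta$. A word is bad exactly when its value at one of these rationals exceeds $1$. Hence a single algorithm, given $z$, lists the bad words. Let $F_z$ consist of the words $v$ that have a factor listed within the first $\log|v|$ steps. Membership is decidable in logarithmic space, so Theorem \ref{thmengine} provides a system. We claim that it has $h(q)^{1/q}\to\beta$. Adding $M$ labels will then finish the proof.

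Let $b(t)$ count the words of length $t$ with no bad factor. R\'enyi's lower bound gives $b(t)\ge\beta^t$. A word of $\beta$-value at most $1$ has $\beta'$-value less than $1$ for every $\beta'>\beta$. R\'enyi's upper bound for these $\beta'$ thus gives $b(t)^{1/t}\to\beta$.

By Theorem \ref{thmengine}(a), $h(q)\ge b(q)$. For the other direction, fix $t$. There is a length $t'\ge t$ such that $F_z$ contains every word of length $t'$ having a bad factor of length at most $t$. By Theorem \ref{thmengine}(b), such factors occur in the base of a live word only within a bounded distance of an end. Cutting the rest of the base into words of length $t$, we find that there are $O(b(t)^{q/t})$ possible bases. Theorem \ref{thmengine}(c) now gives $\limsup h(q)^{1/q}\le b(t)^{1/t}$. Let $t\to\infty$.
\end{proof}

\begin{thm}\label{thmmain}
The limit $\gamma(K)=\lim(f_K(n)/n!)^{1/n}$ exists for every replacement partition $K$. A real number is equal to $\gamma(K)$ for some $K$ if and only if it is upper semicomputable and lies in $[0,1]$.
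\end{thm}
\begin{proof}
The class of a permutation in $S_{n+n'}$ is determined by the set of its first $n$ letters and the classes of the patterns of its first $n$ and last $n'$ letters. Thus $f_K(n)/n!$ is submultiplicative. By Fekete's lemma, the limit exists and
\begin{equation}\label{eqinf}
\gamma(K)=\inf_{n\ge1}\left(f_K(n)/n!\right)^{1/n}.
\end{equation}
Each $f_K(n)$ can be found by a finite search, so this infimum is upper semicomputable. It lies in $[0,1]$.

The two partitions of $S_2$ give the values $0$ and $1$. Let $\gamma\in(0,1)$ be upper semicomputable. For large $d$, apply Lemma \ref{lemrate} with $x=\gamma$ and $N=d!$. We obtain a system with $h(q)^{1/q}\to\gamma^dd!$ and at most $\gamma^dd!\,d^{O(1)}$ symbols. By Lemma \ref{lemcodes}, we can fix $d$ so large that this is at most $W_d$. Link none of the symbols. Then \eqref{eqnone} gives $\gamma(K)=\gamma$.
\end{proof}

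\begin{prop}
For every upper semicomputable $\beta\ge1$, there is a replacement partition with $f_K(n)^{1/n}\to\beta$.
\end{prop}
\begin{proof}
For $\beta=1$, take the partition of $S_2$ with one part. Otherwise apply Lemma \ref{lemrate} with $x=\beta$ and $N=1$. For large $d$ there are at most $W_d$ symbols. Link all of them and use \eqref{eqall}.
\end{proof}

\subsection{Undecidability}

\begin{thm}\label{thmundec}
Fix a rational $\theta\in(0,1)$. From a Turing machine one can compute a replacement partition $K$ with the following properties.
\begin{itemize}
\item If the machine halts on the empty input, then $f_K(n)=1$ for all large $n$.
\item Otherwise, $f_K(n)\ge\theta^nn!$ for all $n$.
\end{itemize}
In particular, it is undecidable whether a replacement partition eventually has one class.
\end{thm}
\begin{proof}
Let $z$ describe the machine. Take $A=\{0\}$, and forbid $0^t$ if the machine halts within $\log t$ steps. Apply Theorem \ref{thmengine}, and let $\Sigma$ be the resulting set of symbols. Search for a $d$ with $|\Sigma|\lceil\theta^dd!\rceil\le W_d$; one exists by Lemma \ref{lemcodes}. Add $\lceil\theta^dd!\rceil$ labels, link no symbols, and form $K$.

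If the machine halts, some $0^t$ is forbidden. By Theorem \ref{thmengine}(b), no word of length at least $101t$ is live, so \eqref{eqnone} is eventually $1$. If the machine does not halt, nothing is forbidden and there are live words of every length. Counting their labels in \eqref{eqnone} gives $\gamma(K)\ge\theta$. The bound for all $n$ follows from \eqref{eqinf}.
\end{proof}

\subsection{Intermediate growth}

To obtain rates between those above, we need constraints that tighten as the word gets longer. We arrange this by adding a ruler, from which every part of a word can read an approximate upper bound for the total length. A \emph{gap} of a binary word is the interval between two successive $1$s, and its length is the difference of their positions.

\begin{lem}\label{lemgaps}
For each $d\ge1$, let $\ell_d$ be a nondecreasing sequence of positive integers. Suppose that $\ell_d(q)$ is computable in space $O(\log(d+q))$. For each $d$ there is a system with $(d+2)^{O(1)}$ symbols, each carrying a \emph{signal} bit that no move changes, with the following properties for $\ell=\ell_d$ and large $q$.
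\begin{itemize}
\item[(a)] Every binary word of length $q$ whose gaps have length at least $\ell(q)$ is the signal of a live word.
\item[(b)] There is an integer $q'=q-O(\sqrt q)$ such that, in the signal of any live word of length $q$, each gap of length $t<\ell(q')$ lies within $O(t+\sqrt q)$ positions of an end.
\item[(c)] At most $q^{O(\log q)}$ live classes have any given signal of length $q$.
\end{itemize}
\end{lem}
\begin{proof}
Take $A=\{\#,\mathsf a,\mathsf b\}\times\{0,1\}$. The first coordinates of a word form its \emph{ruler}, and the second form its signal. Below, $x$ and $y$ are words in $\mathsf a$ and $\mathsf b$. We apply Theorem \ref{thmengine} with $z=1^d$, forbidding a word in each of the following cases.
\begin{itemize}
\item[(F1)] Its ruler is $\mathsf{ab}$.
\item[(F2)] Its ruler is $\#x\#y$ or $y\#x\#$, with $|y|=|x|+1$.
\item[(F3)] Its ruler is $\#x\#y\#$ with $|x|=|y|$, and $y$ does not have exactly one more $\mathsf b$ than $x$.
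\item[(F4)] For some $r\ge1$, its ruler has $r$ consecutive letters other than $\#$, and its signal has a gap of length less than $\ell(r^2)$.
\end{itemize}
These conditions can be tested in logarithmic space.

For (a), let $r=\lfloor\sqrt q\rfloor$, and use as a ruler the first $q$ letters of
\[
\#\mathsf a^r\ \#\mathsf b\mathsf a^{r-1}\ \#\mathsf b^2\mathsf a^{r-2}\ \cdots\ \#\mathsf b^r.
\]
Since $\ell(q)\ge\ell(r^2)$, no factor is forbidden.

For (b), call a factor $\#x\#$ of the ruler a \emph{segment} of width $|x|+1$. Suppose that a live word of length $q$ has a segment of width $s\le\sqrt q$ at distance at least $200\sqrt q$ from both ends. No forbidden word of length at most $2s+1$ occurs at distance at least $150s$ from both ends. By (F2), our segment is preceded and followed by segments of the same width. By (F3), the number of $\mathsf b$'s increases by one from each to the next. Repeating this argument gives a sequence of such segments covering all but $O(s)$ positions. There are at most $s$ of them, so $q\le s^2+O(s)$. Hence $s\ge\sqrt q-C_0$ for an absolute constant $C_0$.

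Put $r=\lfloor\sqrt q-C_0\rfloor-1$ and $q'=r^2$. Any interval of $\lceil3\sqrt q\rceil$ positions at distance at least $200\sqrt q$ from both ends contains $r$ consecutive letters other than $\#$. Otherwise it would contain a segment of width at most $r$. Now consider a gap of length $t<\ell(q')$ that is not within $O(\sqrt q)$ of an end. Together with the next $\lceil3\sqrt q\rceil$ positions, it forms a word forbidden by (F4). Theorem \ref{thmengine}(b) proves (b).

For (c), it suffices by Theorem \ref{thmengine}(c) to count rulers. Apart from a bounded number of letters at its ends, a live word can be cut into $O(\log q)$ factors, each at a distance of at least $50$ times its length from both ends. The cuts depend only on $q$. None of these factors contains a forbidden word. A ruler obeying (F1)--(F3) is determined by its first complete segment, its number of segments, and its two incomplete ends. Each of these is given by at most two integers no larger than $q$. So each factor has $q^{O(1)}$ possible rulers.
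\end{proof}

Call a gap \emph{narrow} if its length is less than $\ell(q')$. Since gaps have disjoint interiors, (b) implies the following for some constant $C$.
\begin{itemize}
\item[($*$)] The narrow gaps of length at most $\sqrt q$ lie in the first and last $\lceil C\sqrt q\rceil$ positions. For each $t\ge\sqrt q$, there are $O(1)$ narrow gaps with length in $[t,2t]$.
\end{itemize}

\begin{lem}\label{lemstretched}
Let $\lambda$ be a gauge with $n/\lambda(n)=n^{\alpha+o(1)}$ for some $\alpha>0$. For each $d\ge1$, there is a system with $(d+2)^{O(1)}$ symbols and $\log h(q)\sim dq/\lambda(dq)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lemgaps} with
\[
\ell(q)=\left\lceil\lambda(dq)\,\lceil1+\log\lambda(dq)\rceil/d\right\rceil.
\]
Put $\psi(q)=q/\ell(q)$. Then $\psi(q)=q^{\alpha+o(1)}$, $\ell(q')\sim\ell(q)$, and $\psi(q)\log\ell(q)\sim dq/\lambda(dq)$.

Let $\nu(q)$ be the largest number of $1$s in the signal of a live word of length $q$. Since factors of live words are live, ($*$) gives
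\[
\nu(q)\le q/\ell(q')+O(\log q)+2\nu(\lceil C\sqrt q\rceil).
\]
We have $\psi(\lceil C\sqrt q\rceil)=o(\psi(q))$, so induction gives $\nu(q)=O(\psi(q))$. Substituting this bound gives $\nu(q)\le(1+o(1))\psi(q)$. For $1\le u\le q$, at most $(eq/u)^u$ binary words of length $q$ have at most $u$ ones. By Lemma \ref{lemgaps}(c),
\[
\log h(q)\le(1+o(1))\psi(q)\log\ell(q)+O(\log^2q),
\]
and the last term is negligible.

For the lower bound, fix $\eta>0$ and write $\ell=\ell(q)$. Divide the positions into intervals of length $\lceil(1+\eta)\ell\rceil$, leaving any remainder filled with $0$s. Put a single $1$ among the first $\lfloor\eta\ell\rfloor$ positions of each interval. Every resulting word is the signal of a live word by Lemma \ref{lemgaps}(a). Thus $\log h(q)\ge(1+o(1))\psi(q)\log\ell/(1+\eta)$. Let $\eta\to0$.
\end{proof}

\begin{thm}\label{thmslow}
Let $\lambda$ be a gauge.
\begin{itemize}
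\item[(a)] There is a replacement partition with $f_K(n)^{1/n}\sim n/\lambda(n)$.
\item[(b)] If $n/\lambda(n)=n^{\alpha+o(1)}$ for some $\alpha>0$, there is also one with $\log f_K(n)\sim n/\lambda(n)$.
\end{itemize}
\end{thm}
\begin{proof}
For (b), take $d$ in Lemma \ref{lemstretched} so large that there are at most $W_d$ symbols. Link all of them and use \eqref{eqall}.

For (a), apply Lemma \ref{lemgaps} with $\ell(q)=\lceil\lambda(dq)/d\rceil$. Again fix $d$ so large that there are at most $W_d$ symbols. Link exactly the symbols with signal $0$. Apart from the first and last chains, the lengths of the chains are then lengths of gaps. We estimate the sum in Proposition \ref{proptransfer}. For each length $q$ that occurs there, both $\Lambda=d\ell(q)$ and $\Lambda'=d\ell(q')$ are asymptotic to $\lambda(n)$.

For the lower bound, take a live class whose signal has a $1$ at every $\ell(q)$-th position, starting with the first. Each of its chains represents $\tau\le\Lambda$ letters, and $\tau!\le e\Lambda(\Lambda/e)^\tau$. There are $O(n/\Lambda)$ chains and $\Lambda\to\infty$. This class therefore contributes at least
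\[
n!\,(e/\Lambda)^{dq}e^{-o(n)}=(n/\lambda(n))^ne^{o(n)}.
\]

For the upper bound, consider any live class. A chain representing $\tau\ge\Lambda'$ letters has $\tau!\ge(\Lambda'/e)^\tau$. If $\tau<\Lambda'$, then
\[
\tau!\ge(\tau/e)^\tau=(\Lambda'/e)^\tau\,e^{-\tau\ln(\Lambda'/\tau)}.
\]
We add up the losses $\tau\ln(\Lambda'/\tau)$. The first and last chains lose at most $\Lambda'$ each. By ($*$), the narrow gaps of length at most $\sqrt q$ lose $O(\sqrt q\log q)$ in total. Grouping the other narrow gaps by the interval $[2^{-i-1}\Lambda',2^{-i}\Lambda')$ that contains $\tau$, we find that they lose
\[
O\Bigl(\sum_{i\ge0}(i+1)2^{-i}\Lambda'\Bigr)=O(\Lambda').
\]
The total loss is $o(n)$. So each class contributes at most $(n/\lambda(n))^ne^{o(n)}$, uniformly.

Finally, ($*$) shows that the signal of a live word has $o(q)$ ones. There are $e^{o(q)}$ such signals, and hence $e^{o(q)}$ live classes by Lemma \ref{lemgaps}(c). This proves (a).
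\end{proof}

\subsection{Relations on words}

Consider a monoid with finitely many generators whose defining relations all have the form $xy=x'y'$, where $x,y,x',y'$ are generators. Let $g(q)$ be its number of elements of length $q$. Equivalently, $g$ is the Hilbert function of the quotient of a free associative algebra by the binomials $xy-x'y'$.

\begin{thm}\label{thmwords}
The limits of $g(q)^{1/q}$ for these monoids are exactly the upper semicomputable numbers that are at least $1$. For every gauge with $n/\lambda(n)=n^{\alpha+o(1)}$ and $\alpha>0$, one of these monoids has $\log g(q)\sim q/\lambda(q)$.
\end{thm}
\begin{proof}
The sequence $g$ is positive, computable and submultiplicative. As in \eqref{eqinf}, the limit exists, is upper semicomputable, and is at least $1$. The free monoid on one generator gives the limit $1$.

Given a system, take its symbols and a new symbol $\omega$ as generators. As relations, take the moves, together with $xy=\omega\omega$ whenever $xy$ is illegal or contains $\omega$. For $q\ge2$, every word of length $q$ that contains $\omega$ or is not live is equal to $\omega^q$. Only moves apply to live words. Thus $g(q)=h(q)+1$. Now use Lemma \ref{lemrate} with $d=N=1$, and Lemma \ref{lemstretched} with $d=1$.
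\end{proof}

\section{Conclusion and Future Work}\label{secconclusion}

Counting the classes for larger and larger $n$ gives upper bounds that converge to $\gamma(K)$. Theorem \ref{thmmain} shows that this is the only restriction on its value in $[0,1]$. Theorem \ref{thmundec} shows that no algorithm, whether it uses avoidance, invariants or induction, can determine even the rough growth of every $f_K$. Our partitions use long patterns, however, and several questions remain.

\begin{enumerate}
\item What is the least $c$ for which a partition of $S_c$ has an uncomputable $\gamma(K)$?

\item Do Theorems \ref{thmmain} and \ref{thmundec} hold for partitions with only one nontrivial part?

\item We have not enumerated the $\{132,231\}\{213,312\}$-equivalence, which was left open in \cite{Ku}. It does belong to the factorial range. To see this, divide $\{1,\dots,6t\}$ into four consecutive intervals of sizes $t,2t,2t,t$, and consider the permutations that visit them in the order $(123432)^t$. A transformation can only swap the two neighbors of a letter in the first or fourth interval. Each of these permutations thus lies in a class of size at most $4^t$, and $f_K(6t)\ge(t!)^2((2t)!)^2/4^t$. Together with \eqref{eqinf} and the value $f_K(12)=224648$ from \cite{Ku}, this gives $108^{-1/3}\le\gamma(K)<0.53$. What is its exact value?

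\item Which numbers occur as finite limits of $f_K(n)^{1/n}$? We have realized all upper semicomputable numbers that are at least $1$. Since $f_K$ itself need not be submultiplicative, there may be others.
\end{enumerate}

\end{document}
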